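# Killing tensors need not be finitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the algebra of Killing tensors of a Riemannian manifold, that is, of first integrals of the geodesic flow polynomial in the momenta, can fail to be finitely generated. We determine this algebra in all degrees for every left-invariant metric on a Heisenberg group. It is finitely generated in dimensions 3 and 5, but not for a dense set of metrics in each odd dimension from 7 on. Finite generation also fails for a complete metric on $\mathbb R^5$, a five-dimensional Lorentzian symmetric space, a compact nilmanifold, and analytic metrics arbitrarily close to the standard ones on high-dimensional spheres and special unitary groups. On a second compact nilmanifold it fails even when Poisson brackets are allowed.

## 1. Introduction

Let $M$ be a connected Riemannian or Lorentzian manifold. A *Killing tensor* is a smooth function on $T^*M$ that is polynomial on the fibres and invariant under the geodesic flow. Killing tensors form a graded algebra $K(M)=\bigoplus_\ell K^\ell(M)$, and each $K^\ell(M)$ is finite-dimensional. We use complex coefficients, which does not affect finite generation. A Killing tensor is *decomposable* if it is a polynomial in Killing vector fields and the metric.

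The basic problem is to find generators of $K(M)$. It is posed for symmetric spaces in [BMMT, Question 3.9]. The problem list [BKM, §9.3], which also covers Lie groups, asks when new generators of higher degree occur.

### Previous results

All Killing tensors are decomposable on spaces of constant curvature [Ta, Th] and on $\mathbb CP^n$ [Ea]. Some other symmetric spaces carry indecomposable quadratic ones [MN, EL]. The algebra $K(\mathbb HP^n)$ is generated in degrees at most two [DN]. The preprint [Pre] studies all degrees on compact symmetric spaces through the normalization of the moment image.

On 2-step nilpotent Lie groups, del Barco and Moroianu [dBM] treated left-invariant Killing tensors of degree two. In dimension at most 7 these are generated by Killing fields and parallel tensors, and in dimension 8 they need not be. Quadratic integrals on Heisenberg groups appear in [KOR], and left-invariant Killing tensors on almost abelian groups are determined in [BBM].

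Irreducible Killing tensors of any prescribed degree are known [Ki, Ga], but the metric changes with the degree. To my knowledge, no metric was known for which $K(M)$ requires generators of unbounded degree.

### New results

Every left-invariant metric on the Heisenberg group $\mathrm{Heis}_{2n+1}$ is isometric to a metric $g_\lambda$ having an orthonormal frame $X_j,Y_j,Z$ with $[X_j,Y_j]=\lambda_jZ$ and $\lambda_j>0$. Let $r(\lambda)$ be the rank of the lattice of integer linear relations among the *distinct* values of the $\lambda_j$. Proposition 6 lists all Killing tensors of $g_\lambda$, left-invariant or not, and leads to the following theorem.

**Theorem A.** *Let $K=K(\mathrm{Heis}_{2n+1},g_\lambda)$.*

1. *All Killing tensors are decomposable if and only if $r(\lambda)=0$.*
2. *If $r(\lambda)\le1$, and in particular if $n\le 2$, then $K$ is finitely generated.*
3. *For $n=3$ and $\lambda=(7,15,26)$, the algebra $K$ is not finitely generated. For each $n\geq3$, the same holds for a dense set of $\lambda$.*

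**Theorem B.** *The algebra of Killing tensors is not finitely generated for*

1. *the complete Riemannian metric on $\mathbb R^5$*
$$dq_1^2+dq_2^2+dq_3^2+dq_4^2+\frac{\big(dy+26(q_3\,dq_4-q_4\,dq_3)\big)^2}{1+49q_1^2+225q_2^2};$$
2. *the Lorentzian symmetric (Cahen–Wallach) metric on $\mathbb R^5$*
$$2\,ds\,dy+dq_1^2+dq_2^2+dq_3^2-(49q_1^2+225q_2^2+676q_3^2)\,ds^2,$$
*and the Ricci-flat metric on $\mathbb R^6$ obtained by adding $dq_4^2+950\,q_4^2\,ds^2$.*

**Theorem C.** *The algebra of Killing tensors is not finitely generated for*

1. *a compact 2-step nilmanifold of dimension 16 with $\dim[\mathfrak n,\mathfrak n]=2$;*
2. *real-analytic metrics on $S^n$, $n\ge19$, arbitrarily $C^\infty$-close to the round metric;*
3. *left-invariant metrics on $SU(n)$, $n\geq 10$, arbitrarily close to a bi-invariant metric.*

*It is finitely generated for every compact nilmanifold with $\dim[\mathfrak n,\mathfrak n]\le1$.*

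Here a compact nilmanifold is a quotient $\Gamma\backslash N$ of a simply connected nilpotent group by a lattice, with a metric induced by a left-invariant one.

**Theorem D.** *There is a compact 2-step nilmanifold $M$ of dimension 40 such that $K(M)$ is not finitely generated even as a Poisson algebra. The algebra of differential operators on $M$ commuting with the Laplacian is neither finitely generated nor Noetherian.*

Restriction to $M\times\{\mathrm{pt}\}$ maps $K(M\times M')$ onto $K(M)$. Hence finite generation fails for complete Riemannian manifolds of every dimension $\ge5$ and for closed ones of every dimension $\ge 16$. I do not know whether these bounds are optimal.

In Theorems A and B the mechanism is as follows. The integrals are easy to find if one may divide by a conserved momentum $z$. Such an integral has no pole at $z=0$ exactly when an associated polynomial vanishes to a prescribed order at $(1,\dots,1)$. This places Cox rings of blown-up weighted projective planes inside $K(M)$, up to passing to a Veronese subring. These rings need not be finitely generated, by Goto–Nishida–Watanabe [GNW] and González–Karu [GK]. Section 2 gives an elementary proof of the case we need.

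We use three standard facts.

* **(F1)** A quotient of a finitely generated algebra is finitely generated.
* **(F2)** Let a commutative algebra be graded by a finitely generated abelian group, and be finitely generated over a base ring of degree zero. Then the sum of the components with degrees in a given subgroup is finitely generated. This is Gordan's lemma applied to monomials in homogeneous generators.
* **(F3)** If $K(M)$ is finitely generated, so is its subalgebra of invariants under a compact group of isometries (Hilbert).

## 2. An interpolation lemma

For a polynomial $f$, let $\operatorname{ord}f$ be its order of vanishing at $(1,\dots,1)$.

Call $\omega\in\mathbb R_{>0}^3$ *special* if it is proportional to $(7/n_1,15/n_2,26/n_3)$, where $n_1,n_2,n_3$ are pairwise coprime positive integers prime to $2730=7\cdot15\cdot26$. The triple $(7,15,26)$ is special. Special triples are dense, because the $n_j$ can be any three distinct large primes and the ratio of consecutive primes tends to 1.

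Fix a special $\omega$ and put $d^0=(390n_1,182n_2,105n_3)$. Then $D=\omega_jd^0_j$ is independent of $j$. For $k\geq0$ let
$$E_k=\operatorname{span}\{t^u: u\in\mathbb Z_{\ge0}^3,\ \omega\cdot u=kD\}\subset\mathbb C[t_1,t_2,t_3].$$
These exponents automatically satisfy $u\le kd^0$ componentwise. Put $\chi(f)=f(0,1,0)$.

**Lemma 1.** *For $k\ge1$, the largest order of an $f\in E_k$ with $\chi(f)\neq0$ is $52k-1$.*

The triangle below and the argument for the upper bound come from [GK].

*Proof.* Consider the map
$$(x,y)\mapsto u=\big(n_1(390k-8x+y),\ n_2(2x+3y),\ n_3(x-2y)\big).$$
The $2\times2$ minors of its linear part are $\pm26n_1n_2,\pm15n_1n_3,\pm7n_2n_3$, with greatest common divisor 1. So it is a bijection from $\mathbb Z^2$ onto $\{u\in\mathbb Z^3:\omega\cdot u=kD\}$. The condition $u\ge0$ defines the triangle with vertices
$$(0,0),\qquad (45k,-30k),\qquad P=(52k,26k).$$
Thus $f\in E_k$ has one coefficient $c_{x,y}$ for each lattice point of the triangle, and $\chi(f)=c_P$. Applying polynomials in the operators $t_j\partial_{t_j}$ shows that $\operatorname{ord}f\ge m$ if and only if
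$$\sum c_{x,y}Q(x,y)=0\quad\text{for all polynomials $Q$ of degree}<m.\tag{1}$$
Put $N=52k-1$.

*Upper bound.* The columns $x=0$, $x=1$ and $x=52k$ contain only the points $(0,0)$, $(1,0)$ and $P$. The polynomial $Q=y(x-2)(x-3)\cdots(x-N)$ has degree $N$, and $P$ is the only lattice point of the triangle where it is nonzero. So $\operatorname{ord}f\geq N+1$ forces $c_P=0$.

*Lower bound.* For $1\le x\le N$, column $x$ meets the triangle in a segment of length
$$\min\big(7x/6,\ 15(52k-x)/2\big).$$
For an integer $s\geq1$, the number of these columns with fewer than $s$ lattice points is therefore at most $6s/7+2s/15<s$. So the $N$ columns can be ordered in such a way that the $s$-th has at least $s$ lattice points.

Let $Q$ have degree $<N$ and vanish at all these points. Then $Q$ vanishes on the whole line of the $N$-th column. Dividing by the equation of that line and repeating gives $Q=0$. Hence no $Q$ of degree $<N$ equals 1 at $P$ and 0 at all other lattice points of the triangle. By linear algebra, the equations (1) with $m=N$ have a solution with $c_P\ne0$. ∎

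Define an algebra graded by $k$:
$$\mathcal E=\bigoplus_{k\ge0}\ \bigoplus_{m\in\mathbb Z}\tau^{-m}\{f\in E_k:\operatorname{ord}f\ge m\}.$$
Its degree-zero part is $\mathbb C[\tau]$. Put $\mathcal O=\mathbb C[[\tau]]$ and $\widehat{\mathcal E}=\mathcal E\otimes_{\mathbb C[\tau]}\mathcal O$.

**Corollary 2.** *$\mathcal E$ is not finitely generated over $\mathbb C[\tau]$, and $\widehat{\mathcal E}$ is not finitely generated over $\mathcal O$.*

*Proof.* Extend $\chi$ to a homomorphism into $\mathbb C((\tau))$. By Lemma 1, the largest pole order of $\chi$ on elements of degree $k\ge1$ is exactly $52k-1$. On a product of two elements of positive degrees with sum $k$, the pole order is at most $52k-2$. So a new generator is needed in every degree. ∎

## 3. A model algebra

Let
$$S=\mathbb C[z,\xi_1,\dots,\xi_\nu,B_1,\dots,B_\nu],\qquad A_j=B_j+z\xi_j,$$
so that $S[1/z]=\mathbb C[z^{\pm1},A,B]$. Given $\omega\in\mathbb C^\nu$, let $\theta=\sum\omega_jA_j\,\partial/\partial A_j$ in the latter coordinates. Define $R(\omega)$ to be the span of the eigenvectors of $\theta$ that lie in $S$.

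The algebra $R(\omega)$ is graded by the eigenvalue $\kappa$ and by $d\in\mathbb Z^\nu$, where $d_j$ is the degree in $(\xi_j,B_j)$. Its components are
$$R(\omega)_{d,\kappa}=\bigoplus_{m\in\mathbb Z}z^{-m}B^d\Big\{f\big(\tfrac{A_1}{B_1},\dots,\tfrac{A_\nu}{B_\nu}\big):\ f\in\operatorname{span}\{t^u:0\le u\le d,\ \omega\cdot u=\kappa\},\ \operatorname{ord}f\ge m\Big\}.\tag{2}$$
To see this, separate the different $m$ using the grading of $S$ with $\deg z=1$, $\deg\xi_j=-1$, $\deg B_j=0$. Then note that $z^{-m}B^df(1+z\xi/B)$ lies in $S$ exactly when $\operatorname{ord}f\ge m$.

For $\beta\in\mathbb C^\nu$ put $R(\omega,\beta)=\bigoplus_dR(\omega)_{d,-\beta\cdot d}$. This is the algebra of first integrals in $S$ of the system
$$\dot z=0,\qquad\dot A_j=i(\omega_j+\beta_j)zA_j,\qquad\dot B_j=i\beta_jzB_j.\tag{3}$$

**Lemma 3.** *If $(\omega_1,\omega_2,\omega_3)$ is special, then $R(\omega)$ is not finitely generated. If moreover $\beta_1/\omega_1+\beta_2/\omega_2+\beta_3/\omega_3=-1$, then neither is $R(\omega,\beta)$.*

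*Proof.* By (2), the components with $d=(kd^0,0,\dots,0)$ and $\kappa=kD$ form a copy of $\mathcal E$, with $\tau=z$. Under the extra hypothesis they lie in $R(\omega,\beta)$, since $\beta\cdot d=kD\sum_{j\le3}\beta_j/\omega_j=-kD$. Apply (F2) and Corollary 2. ∎

**Lemma 4.** *Let $\mu_1,\dots,\mu_s$ be the distinct values of the $\omega_j$, each occurring at least twice. If their lattice of integer relations has rank at most 1, then $R(\omega)$ is finitely generated. If the rank is 0, it is generated by $z$, the $A_j$, the $B_j$, and*
$$M_{jk}=(A_jB_k-A_kB_j)/z=\xi_jB_k-\xi_kB_j\qquad(\omega_j=\omega_k).$$

*Proof.* First consider $R(\mu)$, which has one pair $(A_l,B_l)$ for each value. If there is no relation, each nonzero $f$ in (2) is a multiple of a monomial. Then $m\le 0$, so $R(\mu)=\mathbb C[z,A,B]$.

Suppose the relations are generated by $e=e^+-e^-$, where $e^\pm\geq0$ have disjoint supports. Each $f$ is then a monomial times a polynomial in $t^e$. If $\operatorname{ord}f\ge m>0$, it follows that $B^df(A/B)$ is divisible by $\Psi^m$, where
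$$\Psi=A^{e^+}B^{e^-}-A^{e^-}B^{e^+}.$$
Hence $R(\mu)=\mathbb C[z,A,B,\Psi/z]$.

Now let $k_l$ be the multiplicity of $\mu_l$. The group $G=\prod_lGL(k_l,\mathbb C)$ acts on $S$, in the same way on the $\xi_j$ and on the $B_j$, and commutes with $\theta$. Let $U$ be its standard maximal unipotent subgroup. By the classical description of highest weight vectors [Ho], $S^U$ is the polynomial ring in $z$ and in three elements $\xi_j,B_j,M_{jk}$ for each block, where $j,k$ are the first two indices of the block.

These $s$ minors are eigenvectors of $\theta$. So $R(\omega)^U$ is obtained from $R(\mu)$ by adjoining them. Every rational $G$-module is spanned by the translates of its $U$-invariants. Therefore $R(\omega)$ is generated by the finite-dimensional span of the translates of the generators just found. ∎

## 4. Nilpotent groups and the proof of Theorem A

Let $N$ be a simply connected nilpotent Lie group with a left-invariant Riemannian metric. Identify $T^*N$ with $N\times\mathfrak n$ by left translations and the metric. Along a geodesic, the velocity $\eta\in\mathfrak n$ obeys Euler's equation. This defines a derivation $\delta$ on polynomials in $\eta$:
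$$\delta\langle\eta,e\rangle=\langle\eta,[\eta,e]\rangle\qquad(e\in\mathfrak n).$$

**Proposition 5.** *Every Killing tensor on $N$ is polynomial in exponential coordinates. Every Killing tensor on a compact quotient $\Gamma\backslash N$ is left-invariant, so $K(\Gamma\backslash N)=\ker\delta$.*

*Proof.* The group $N$ acts on the finite-dimensional space $K^\ell(N)$. Since $N$ is nilpotent, this space is a sum of generalized weight spaces, each containing an eigenvector. An eigenvector has the form $F(\exp X,\eta)=e^{\alpha(X)}P(\eta)$, where $P\ne0$ and $\alpha\in\mathfrak n_{\mathbb C}^*$ vanishes on $[\mathfrak n,\mathfrak n]$. The Killing equation reads
$$\alpha(\eta)P+\delta P=0.$$

Split $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2\oplus\cdots$ orthogonally along the lower central series, and give $\langle\eta,e\rangle$ weight $k$ for $e\in\mathfrak n_k$. Then $\alpha(\eta)$ has weight 1, while $\delta$ raises weight by at least 2. The terms of lowest weight give $\alpha=0$.

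So $N$ acts unipotently on $K^\ell(N)$, and $F(\exp X,\eta)$ is polynomial in $X$ for every Killing tensor $F$. If $F$ is invariant under a cocompact $\Gamma$, this polynomial is bounded for each fixed $\eta$, hence constant. ∎

If $N$ is 2-step nilpotent, write $\mathfrak n=\mathfrak v\oplus\mathfrak z$ orthogonally, with $\mathfrak z=[\mathfrak n,\mathfrak n]$. Define $J:\mathfrak z\to\mathfrak{so}(\mathfrak v)$ by $\langle J(z)x,x'\rangle=\langle z,[x,x']\rangle$. With exponential coordinates $(x,y)$ and $\eta=(v,z)$, the geodesic equations are [Eb]
$$\dot x=v,\qquad\dot v=J(z)v,\qquad\dot z=0,\qquad\dot y=z+\tfrac12[x,v].\tag{4}$$

For $(\mathrm{Heis}_{2n+1},g_\lambda)$, identify $\mathfrak v$ with $\mathbb C^n$, so that $\dot v_j=i\lambda_jzv_j$. The functions $W_j=v_j-i\lambda_jzx_j$ are conserved. Put
$$(A_j,B_j)=(v_j,W_j),\qquad(A_{n+j},B_{n+j})=(\bar W_j,\bar v_j).$$
Then $S=\mathbb C[z,x,\bar x,v,\bar v]$, and (3) holds with $\omega=(\lambda,\lambda)$ and $\beta=(0,-\lambda)$.

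**Proposition 6.** *$K(\mathrm{Heis}_{2n+1},g_\lambda)=R(\omega,\beta)$. Thus (2), with $\kappa=-\beta\cdot d$, lists all Killing tensors.*

*Proof.* By Proposition 5 it suffices to show that a Killing tensor $F$ is independent of $y$. The operator $\partial_y$ preserves $K$. If $F$ depends on $y$, differentiation gives Killing tensors $F_1y+F_0$ and $F_1\neq0$, with $F_0,F_1\in S$.

On a geodesic with $z\ne0$, both $v$ and $x=\text{const}+J(z)^{-1}v$ are bounded. By (4),
$$y(t)=\big(z+|v|^2/(2z)\big)t+O(1),$$
which is unbounded. So $F_1$ vanishes wherever $z\neq0$, a contradiction. ∎

*Proof of Theorem A.* (3) If $(\lambda_1,\lambda_2,\lambda_3)$ is special, apply Lemma 3 to the indices $1,2,n+3$. The corresponding ratios $\beta_j/\omega_j$ are $0,0,-1$.

(2) This follows from Lemma 4 and (F2).

(1) Suppose $r(\lambda)=0$. Each generator $\phi$ in Lemma 4 satisfies $\dot\phi=i\kappa z\phi$ for some frequency $\kappa$. Fix a value $\mu$. Among the indices with $\omega_j=\mu$, let $a,b$ denote indices $\le n$ and let $c,e$ denote indices $>n$. The generators are of three kinds:

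* $z,B_a,A_c,M_{ac}$ have frequency 0. They are linear in the momenta, so they are Killing vector fields.
* $A_a,M_{ab}$ have frequency $\mu$.
* $B_c,M_{ce}$ have frequency $-\mu$.

The values $\mu$ are rationally independent. So $K$ is generated by the elements of frequency 0 and the products of two generators of opposite frequencies. These products are decomposable by the identities
$$\begin{aligned}A_aB_c&=zM_{ac}+A_cB_a,&A_aM_{ce}&=A_cM_{ae}-A_eM_{ac},\\ M_{ab}B_c&=B_bM_{ac}-B_aM_{bc},\qquad&M_{ab}M_{ce}&=M_{ac}M_{be}-M_{ae}M_{bc}.\end{aligned}$$

For the converse, let $\lambda$ take $s$ distinct values, with multiplicities $m_1,\dots,m_s$. By Wolf's theorem [Wo], the Killing fields are spanned by the right-invariant fields and the fields induced by skew-symmetric derivations. The latter form $\bigoplus\mathfrak u(m_l)$. By a dimension count, $K^1$ is spanned by the elements $z,B_a,A_c,M_{ac}$.

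Let $T^s$ act on $S[1/z]$ by fixing $z,W,\bar W$ and rotating each $v_j$ through the angle attached to the value $\lambda_j$. This action fixes $K^1$ and the metric $|v|^2+z^2$. A nonzero integer relation among the distinct values gives a monomial in $v,\bar v$ that is a Killing tensor but is not $T^s$-invariant. That monomial is indecomposable. ∎

For example, on $\mathrm{Heis}_5$ with $\lambda=(1,2)$, the left-invariant cubic $v_1^2\bar v_2$ is indecomposable. So the dimension bound of [dBM] is particular to degree two.

## 5. Proof of Theorem B

### The Riemannian metric

Put $(a,b,c)=(7,15,26)$. Along a curve of finite length, $q$ and then $y$ stay bounded, so the metric is complete. It is the Eisenhart lift of two oscillators and a charged particle in the plane.

With $z=p_y$ and $v=(p_1,\ p_2,\ p_3+czq_4,\ p_4-czq_3)$, the Hamiltonian is
$$H=\tfrac12|v|^2+\tfrac12z^2(1+a^2q_1^2+b^2q_2^2).$$
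The equations of motion are $\dot z=0$, $\dot q=v$, and
$$\dot v=(-a^2z^2q_1,\ -b^2z^2q_2,\ 2czv_4,\ -2czv_3),$$
$$\dot y=z(1+a^2q_1^2+b^2q_2^2)+c(q_4v_3-q_3v_4).$$
Let $F\in K^\ell$.

*$F$ is independent of $y$.* Translations in $y$ act on the finite-dimensional space $K^\ell$. So $F$ is a finite sum $\sum e^{\kappa y}y^kF_{\kappa,k}(q,v,z)$.

For $z>0$, the motion of $(q,v)$ has period $2\pi/z$. During this time $y$ increases by an analytic function $\Theta(q,v,z)$, so $F$ is $\Theta$-periodic in $y$. The function $\Theta$ is not constant, as one sees by exciting only the first oscillator. Hence on a dense subset of $\{z>0\}$ we have $\Theta\ne0$ and $e^{\kappa\Theta}\ne1$ for every nonzero $\kappa$ in the sum. There periodicity forces $F_{\kappa,k}=0$ unless $\kappa=k=0$. The same then holds everywhere, because $F$ is continuous and polynomial in the momenta.

*$F$ is polynomial in $q$.* Fix $z\neq0$. The flow $\varphi_t$ on the $(q,v)$-space $\mathbb R^8$ is linear. The function $F$ is polynomial of degree $\le\ell$ on all translates of $V=\{q=0\}$. By invariance the same holds on all translates of $\varphi_tV$, which is a complement of $V$ for small $t\neq0$. So $F(\cdot,\cdot,z)$ is a polynomial. Interpolation at $\ell+1$ values of $z$ gives $F\in\mathbb C[z,q,v]$.

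Now put
$$\begin{aligned}A_1&=v_1+iazq_1,&B_1&=\bar A_1,\\A_2&=v_2+ibzq_2,&B_2&=\bar A_2,\\A_3&=v_3-iv_4,&B_3&=A_3-2icz(q_3-iq_4),\\ A_4&=\bar B_3,&B_4&=\bar A_3.\end{aligned}$$
Then $S=\mathbb C[z,q,v]$, and (3) holds with $\omega=(2a,2b,2c,2c)$ and $\beta=(-a,-b,0,-2c)$. So $K=R(\omega,\beta)$. The first three ratios $\beta_j/\omega_j$ are $-\frac12,-\frac12,0$, and Lemma 3 applies. ∎

### The Lorentzian metrics

Both metrics have the form $2\,ds\,dy+|dq|^2-\sum\lambda_j^2q_j^2\,ds^2$, with $\lambda=(7,15,26)$ or $\lambda=(7,15,26,i\sqrt{950})$. The second is Ricci-flat because $\sum\lambda_j^2=0$. With $z=p_y$,
$$H=p_sz+\tfrac12|p|^2+\tfrac12z^2\textstyle\sum\lambda_j^2q_j^2.$$
Put $A_j=p_j+i\lambda_jzq_j$ and $B_j=p_j-i\lambda_jzq_j$. We have $\dot s=z$ and $\frac{d}{dt}(zy+\frac12q\cdot p)=H$. So the following are integrals:
$$z,\quad p_s,\quad\tilde A_j=e^{-i\lambda_js}A_j,\quad\tilde B_j=e^{i\lambda_js}B_j,\quad\Phi=z^2y+\tfrac12z\,q\cdot p-sH.$$
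For the quadratic integral $\Phi$, compare [KT].

The components of all elements of $K^\ell$ span a finite-dimensional space of smooth functions. This space is invariant under the homotheties $h_t(s,y,q)=(s,t^2y,tq)$. A function in it can be written as $f=f_t\circ h_t$, with $f_t=O(t^{-C})$ in that space as $t\to0$. Hence the derivatives of $f$ in $(y,q)$ of order greater than $C$ vanish. So Killing tensors are polynomial in $(y,q)$.

A Killing tensor $F$ is therefore a polynomial in $z^{\pm1},p_s,\Phi,A,B$, with coefficients smooth in $s$. The equation $\dot F=0$ determines each coefficient up to a constant, and gives
$$F=\sum\Phi^kp_s^lF_{kl},\qquad F_{kl}\in\mathbb C[z^{\pm1},\tilde A,\tilde B].$$

No $F_{kl}$, viewed as a function on $T^*M$, has a pole along $z=0$. Otherwise, multiply by $z^m$, where $m>0$ is the largest pole order, and set $z=0$. This gives
$$\sum(-\tfrac12s|p|^2)^kp_s^lG_{kl}=0,$$
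where the $G_{kl}\in\sum_\kappa e^{\kappa s}\mathbb C[q,p]$ are not all zero. That contradicts the linear independence of the functions $s^kp_s^le^{\kappa s}$.

Thus $K=K_0[p_s,\Phi]$ is a polynomial ring over the algebra $K_0$ of pole-free elements of $\mathbb C[z^{\pm1},\tilde A,\tilde B]$. We have
$$\tilde A^u\tilde B^{d-u}=e^{i(\lambda\cdot d-2\lambda\cdot u)s}A^uB^{d-u}.$$
So an element is pole-free exactly when each of its parts with fixed $d$ and fixed $2\lambda\cdot u$ is pole-free. Setting $s=0$ therefore identifies $K_0$ with $R(2\lambda)$. Lemma 3 and (F1) finish the proof. ∎

## 6. Closed manifolds

If $\dim[\mathfrak n,\mathfrak n]=1$, Proposition 5 and (4) show that $K(\Gamma\backslash N)$ is the algebra of invariants of a compact torus in $\mathbb C[z,v]$. It is therefore finitely generated, as it is for flat tori. This proves the last assertion of Theorem C. For the rest we need a different construction.

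Given a real-linear map $h$ from $\mathbb R^k$ to Hermitian $m\times m$ matrices, put
$$\delta_h=\sum_j(h(z)w)_j\frac{\partial}{\partial w_j},\qquad R_h=\ker\delta_h\subset\mathbb C[z_1,\dots,z_k,w_1,\dots,w_m].$$

### A pencil of $7\times7$ matrices

Let $\zeta=z_1+iz_2$ and $\bar\zeta=z_1-iz_2$. Let $\lambda=(7,15,26)$ and $\Lambda=\operatorname{diag}\lambda$, and let $L=(0\,|\,\Lambda)$ be the $3\times4$ matrix with zero first column. Let $\Pi$ be the orthogonal projection of $\mathbb C^4$ onto the line through $(1,1,1,1)$. Put
$$U=\bar\zeta\,\Pi+\zeta(1-\Pi),\qquad U^*=\zeta\,\Pi+\bar\zeta(1-\Pi),$$
so that $UU^*=\zeta\bar\zeta$. Define
$$h(z)=\begin{pmatrix}0&U^*L^T\\LU&2z_1\Lambda\end{pmatrix}-7z_1I_7.\tag{5}$$

**Proposition 7.** *For the pencil (5), $R_h$ is not finitely generated.*

*Proof.* Substitute $\bar\zeta=1$ and $\zeta=\tau$, so that $2z_1=1+\tau$. Since $\delta_h$ is homogeneous in $z$, this maps $R_h$ onto the kernel of $\delta_h$ in $\mathbb C[\tau][w]$. The ring $\mathcal O$ is flat over $\mathbb C[\tau]$. So it suffices to show that the kernel $\widehat R$ of $\delta_h$ in $\mathcal O[w]$ is not finitely generated over $\mathcal O$.

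Write $w=(X_0,\dots,X_3,Y_1,Y_2,Y_3)$ and $\hat X=UX$. Then $\hat X_j-\hat X_0=\tau(X_j-X_0)$, and $\hat X_0\equiv\frac14\sum_l X_l \pmod\tau$. On linear forms, the operator $\delta'=\delta_h+7z_1$ acts by
$$\delta'\hat X_0=0,\qquad\delta'\hat X_j=\tau\lambda_jY_j,\qquad\delta'Y_j=\lambda_j(\hat X_j+2z_1Y_j)\qquad(j=1,2,3).$$

By Hensel's lemma, the equation $\rho^2=(1+\tau)\rho+\tau$ has a nonzero root $\rho\in\tau\mathcal O$. Its other root $\rho'=2z_1-\rho$ is a unit. The forms
$$a_0=\hat X_0,\qquad a_j=\hat X_j+\rho Y_j,\qquad b_j=\hat X_j+\rho'Y_j$$
are eigenvectors of $\delta'$, with eigenvalues $0$, $\lambda_j\rho$ and $\lambda_j\rho'$. Put
$$\eta_j=(a_j-a_0)/\tau=X_j-X_0+(\rho/\tau)Y_j.$$
The seven forms $a_0,\eta_j,b_j$ are an $\mathcal O$-basis of the linear forms. Indeed, from them we recover $Y_j=(b_j-a_j)/(\rho'-\rho)$, then $X_j-X_0$, then all the $X_l$.

The derivation $\delta_h$ preserves the degree in $(a_0,\eta)$ and the degrees in $b_1,b_2,b_3$. So $\widehat R$ is $\mathbb Z^4$-graded. Let $e=390k$. The elements of $\mathcal O[w]$ of degree $(e,e,0,0)$ are the expressions
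$$(a_0b_1)^ef(a_1/a_0,\ a_2/a_0,\ a_3/a_0),$$
where $f\in\mathbb C((\tau))[t]$ has degree $\le e$ and $f(1+\tau\eta/a_0)$ has coefficients in $\mathcal O$. If we write $f=\sum\tau^{-m}f_m$ with $f_m\in\mathbb C[t]$, the last condition says that $\operatorname{ord}f_m\ge m$ for all $m$.

The term with $f=t^u$ is an eigenvector of $\delta_h$, with eigenvalue
$$\rho\,\lambda\cdot u+7e\rho'-14ez_1=\rho\,(\lambda\cdot u-2730k).$$
So invariance means that every $f_m$ lies in $E_k$. The bound $\deg f\le e$ is then automatic, because all $\lambda_j\geq 7$. The components of $\widehat R$ of degrees $(390k,390k,0,0)$ thus form a copy of $\widehat{\mathcal E}$. Apply (F2) and Corollary 2. ∎

### Proof of Theorem C

Let $h(z)=z_1h_1+z_2h_2$ be the pencil (5). By (F1) and (F3), it suffices in each case to map $K$, or its invariants under a compact group of isometries, onto $R_h$.

**(1) The nilmanifold.** Define $\mathfrak n=\mathbb C^7\oplus\mathbb R^2$ by $J(z)=ih(z)$. Since $h$ is injective, $[\mathfrak n,\mathfrak n]=\mathbb R^2$. The structure constants are rational, so $N$ has a cocompact lattice $\Gamma$ by Malcev's criterion [Ra].

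By Proposition 5, $K(\Gamma\backslash N)$ is the kernel of $\delta$ in $\mathbb C[z,w,\bar w]$, where $\delta w=ih(z)w$. The derivation $\delta$ preserves the degree in $\bar w$. So setting $\bar w=0$ maps $K(\Gamma\backslash N)$ onto $R_h$.

**(2) Spheres.** Write $\mathbb R^{n+1}=\mathbb C^7\oplus\mathbb C^3\oplus\mathbb R^{n-19}$, with complex coordinates $w$ and $s_0,s_1,s_2$. Identify $T^*S^n$ with $\{(x,p):|x|=1,\ p\perp x\}$.

For $a=1,2$, let $Z_a$ be the momentum of the rotation of $s_a$, and let $P_a$ be the momentum of the vector field $ih_aw$. For small $\varepsilon\ne0$,
$$H=\tfrac12|p|^2+\varepsilon(Z_1P_1+Z_2P_2)$$
is the Hamiltonian of an analytic Riemannian metric. The torus $T^2$ generated by $Z_1,Z_2$ acts by isometries.

On $T^2$-invariant functions, the Hamiltonian vector field of $H$ acts as $\Xi_0+\varepsilon\Xi$. Here $\Xi_0$ generates the round geodesic flow, and the flow of $\Xi$ applies $\exp(ith(Z))$ to the $\mathbb C^7$-components of $x$ and $p$. These two fields commute and preserve $Z=(Z_1,Z_2)$ and $|p|$.

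Let $F\in K^{T^2}$. The round flow has period $2\pi/|p|$, so $F$ is invariant under $\exp(2\pi i\varepsilon h(Z)/|p|)$. Suppose that $|p|/\varepsilon$ is not in the rational span of the eigenvalues of $h(Z)$. By Kronecker's theorem, the powers of this matrix then approximate every $\exp(ith(Z))$, so $\Xi F=0$ at $(x,p)$. Such points are dense, because $(Z_1,Z_2,|p|)$ is a submersion on an open dense set. Hence $\Xi F=0$ and $\Xi_0F=0$ everywhere.

In particular $F$ is a Killing tensor of the round sphere. By [Ta, Th] it is a polynomial in $x\wedge p$, and so it extends to all complex pairs $(x,p)$. The identity $\Xi F=0$ persists. Indeed, $\Xi F$ is again a polynomial in $x\wedge p$, and every real decomposable bivector comes from a point of $T^*S^n$.

Regard $w,\bar w,s_a,\bar s_a$ as independent coordinates on the complexified space. Define $\sigma(z,w)=(x,p)$ by
$$w(x)=w,\qquad s_a(x)=-2iz_a\ \ (a=1,2),\qquad s_0(p)=\bar s_1(p)=\bar s_2(p)=1,$$
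with all other coordinates zero. Since $Z_a=\frac i2\big(s_a(x)\bar s_a(p)-\bar s_a(x)s_a(p)\big)$, we have $Z_a\circ\sigma=z_a$. The field $\Xi$ is tangent to the image of $\sigma$ and induces $i\delta_h$ there. So $F\circ\sigma\in R_h$.

Conversely, the angular momenta $W_j=w_j(x)s_0(p)-w_j(p)s_0(x)$ are $T^2$-invariant and satisfy
$$\Xi_0W=0,\qquad \Xi W=ih(Z)W,\qquad W\circ\sigma=w.$$
Each $f\in R_h$ is therefore the image of $f(Z,W)\in K^{T^2}$.

**(3) Unitary groups.** Let $T^2\subset SU(10)\subset SU(n)$ consist of the diagonal matrices whose first eight entries are equal. Fix a bi-invariant metric and an orthonormal basis $Z_1,Z_2$ of the Lie algebra of $T^2$. Let $P_a\in\mathfrak{su}(8)$ be the traceless part of $\operatorname{diag}(ih_a,0)$. For small $\varepsilon\ne 0$, consider the left-invariant metric with Hamiltonian
$$H=\tfrac12|\eta|^2+\varepsilon\sum_a\langle\eta,Z_a\rangle\langle\eta,P_a\rangle.$$
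It is also invariant under right translations by $T^2$.

The function $|\eta|^2$ is a Casimir. So the $SU(n)\times T^2$-invariant Killing tensors are the $T^2$-invariant polynomials in $\eta$ annihilated by the vector field $\dot\eta=\sum_a\langle\eta,Z_a\rangle[P_a,\eta]$.

This field is tangent to the subspace $\{z_1Z_1+z_2Z_2+\sum_{j\le7}w_jE_{j8}\}$ of $\mathfrak{sl}(n,\mathbb C)$, where $E_{j8}$ are matrix units, and it induces $i\delta_h$ there. So restriction maps the invariant Killing tensors into $R_h$. Each $f\in R_h$ is the restriction of the invariant Killing tensor $f(\langle\eta,Z_1\rangle,\langle\eta,Z_2\rangle,\eta_{18},\dots,\eta_{78})$. ∎

## 7. Proof of Theorem D

We use Steinberg's version [St] of Nagata's counterexample [Na] to Hilbert's fourteenth problem. Let
$$G=\Big\{c\in\mathbb C^9:\ \sum c_j=\sum jc_j=\sum j^3c_j=0\Big\}.$$
Then the algebra $\mathcal N$ of polynomials in $z_1,\dots,z_9,X_1,\dots,X_9$ that are invariant under $X_j\mapsto X_j+c_jz_j$ for all $c\in G$ is not finitely generated.

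Let $C$ be a rational $9\times6$ matrix whose columns span $G$, and put $A=\operatorname{diag}(z_1,\dots,z_9)\,C$. On $w=(X,Y)\in\mathbb C^9\oplus\mathbb C^6$ define
$$h(z_0,\dots,z_9)=\begin{pmatrix}0&A\\A^T&z_0I_6\end{pmatrix}.$$
As in the proof of Theorem C(1), $J=ih$ defines a compact nilmanifold $M$, now of dimension $30+10$. We have $K(M)=R_h\oplus I$, where $I$ consists of the Killing tensors in the ideal $(\bar w)$.

*Computation of $R_h$.* Fix nonzero real $z_1,\dots,z_9$, and let $\sigma_1,\dots,\sigma_6>0$ be the singular values of $A$. The nonzero eigenvalues of $h(z)$ are
$$\tfrac12\Big(z_0\pm\sqrt{z_0^2+4\sigma_l^2}\Big).$$
Each is strictly increasing in $z_0$. So for all but countably many $z_0$, no nontrivial combination of them with nonnegative integer coefficients vanishes.

For such $z$ and $f\in R_h$, expansion in eigencoordinates shows that $f(z,\cdot)$ is constant along $\operatorname{Im}h(z)=\operatorname{Im}A\oplus\mathbb C^6$. By density,
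$$\sum_j\frac{\partial f}{\partial w_j}\,h_{jk}(z)=0\quad\text{for all }k\text{ and all }z.\tag{6}$$
Conversely, (6) implies $\delta_hf=0$. Hence $R_h=\mathcal N[z_0]$. This algebra is not finitely generated. It is graded with degree-zero part $\mathbb C$, so it is not Noetherian either.

*Poisson brackets.* The $z_a$ are central, and
$$\{w_j,w_k\}=\{\bar w_j,\bar w_k\}=0,\qquad \{w_j,\bar w_k\}=\pm2i\,h_{jk}(z),$$
with the sign fixed by convention. By (6), $R_h$ is Poisson central. Also $\{I,I\}\subset I$. So the projection $K(M)\to R_h$ kills every Poisson bracket. It would send finitely many Poisson generators of $K(M)$ to finitely many algebra generators of $R_h$, which is impossible.

*Differential operators.* The enveloping algebra $\mathcal U$ of $\mathfrak n_{\mathbb C}$ acts faithfully on $M$ by differential operators. The Laplacian is $\Delta=\sum e_a^2$, for an orthonormal basis $e_a$ of $\mathfrak n$. Identify linear functions on $\mathfrak n$ with elements of $\mathfrak n_{\mathbb C}$. For $F\in\mathbb C[z,w,\bar w]$, let $\widehat F\in\mathcal U$ be obtained by writing the factors $\bar w$ on the right.

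For $e\in\mathfrak n$ we have $[\Delta,e]=2\sum_ae_a[e_a,e]=2\,\widehat{\delta e}$. The derivation $\delta$ preserves $\mathbb C[z,w]$ and $\mathbb C[z,\bar w]$, and these are commutative subalgebras of $\mathcal U$. Therefore $[\Delta,\widehat F]=2\,\widehat{\delta F}$ for all $F$.

Let $\mathcal C$ be the algebra of all differential operators on $M$ commuting with $\Delta$. The principal symbol of an element of $\mathcal C$ is a Killing tensor $F$, and subtracting $\widehat F$ lowers the order. By induction, $\mathcal C=R_h\oplus\widehat I$.

By (6), $R_h$ is central in $\mathcal U$. So the left ideal $\widehat I=\mathcal C\cap\sum_k\mathcal U\bar w_k$ of $\mathcal C$ is two-sided, and $\mathcal C/\widehat I\cong R_h$. Hence $\mathcal C$ is not finitely generated, and is neither left nor right Noetherian. ∎
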